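# Sharp and dimension-free trace conjunction inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Schaftingen's trace conjunction inequality on $\mathbb R^N_+$ has a constant containing the factor $(N/s)^p$. We show that $N$ can be replaced by $3$ for all $N\ge2$, $0<s<1$ and $p\ge1$. We find the sharp constant for $p=2$ and all $s$, and for every $p>1$ and all $s\le s_0(p)$: in these cases $N$ is replaced by $1$. For $p=2$ we also find the sharp remainder term. The value $1$ is not admissible when $p=1$ or when $p$ is large in terms of $s$.

## 1. Introduction

Let $N\ge2$, $n=N-1$, $0<s<1$, $1\le p<\infty$ and $q=sp$. Write $\mathbb R^N_+=\mathbb R^n\times(0,\infty)$, with last coordinate $t$. For a weakly differentiable $u:\mathbb R^N_+\to\mathbb R$ with trace $v$, put

$$
\mathcal E(u)=\int_{\mathbb R^N_+}|\nabla u|^p\,t^{p-q-1}\,dx\,dt,\qquad
\mathcal C(u)=\int_{\partial\mathbb R^N_+}\int_{\mathbb R^N_+}\frac{|v(x)-u(y)|^p}{|x-y|^{N+q}}\,dy\,dx,
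$$

$$
\kappa=\int_{\mathbb R^n}\frac{dz}{(1+|z|^2)^{(N+q)/2}}=\frac{\pi^{n/2}\,\Gamma(\frac{1+q}2)}{\Gamma(\frac{N+q}2)}.
$$

Let $A=A(N,s,p)$ be the least number such that

$$
\mathcal C(u)\le\kappa\,(A/s)^p\,\mathcal E(u)\qquad\text{whenever }\mathcal E(u)<\infty .
$$

**Known results.** Van Schaftingen introduced the trace conjunction integral $\mathcal C$. His main theorem [VS, Theorem 2.1] states that

$$
A\le N\qquad(1<p<\infty).
$$

(The pointwise estimate (2.7) in its proof uses $sp\le N$. In general that argument gives $A\le\max\{N,sp\}$.) Finiteness of $A$, also for $p=1$, follows from Hardy's inequality, Uspenskiĭ's trace theorem [U, MR] and [VS, Theorem 7.1]. I know of no later improvement of the bound, and of no case in which $A$ had been determined.

**New results.** For $p>1$ put

$$
m=\min\{1,p-1\},\qquad M=\max\{1,p-1\},\qquad s_0(p)=\frac{10^{-6}\,m^2}{M\log(2p)} .
$$

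The numerical factor has not been optimised.

**Theorem 1.** *In every dimension $N\ge2$:*

*(a) $1\le A<3$ for all $0<s<1$ and $1\le p<\infty$.*

*(b) $A=1$ if $p=2$ and $0<s<1$.*

*(c) $A=1$ if $1<p<\infty$ and $0<s\le s_0(p)$.*

*(d) $A>1$ if $p=1$, and also if $s\le\frac12$ and $sp\ge100$. For every $s$, $\liminf_{p\to\infty}A\ge2^{1-s}$.*

Part (a) improves the bound of [VS] for all parameters when $N\ge3$. By (d), no number below $2$ works for all $s$ and $p$, in any dimension. In particular, the factor stated in [VS] for $N=2$ cannot be lowered uniformly. Part (d) also shows that $s_0(p)$ has the optimal order as $p\to\infty$, up to the logarithm.

For $p=2$ we prove more. Let $[v]_s^2=\int_{\xi\ne0}|\xi|^{2s}|\hat v(\xi)|^2\,d\xi$, with the unitary Fourier transform, and set

$$
F(\nu)=\left(\frac{\Gamma(\frac{2-s+\nu}2)\,\Gamma(\frac{1+s+\nu}2)}{\Gamma(\frac{s+\nu}2)\,\Gamma(\frac{1-s+\nu}2)}\right)^{2},\qquad
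\Lambda(s,\nu)=\frac{2^{1-2s}\pi^2}{\sin(\pi s)\,\Gamma(s+\frac12)^2}\,F(\nu).
$$

**Theorem 2.** *Let $p=2$, $0<s<1$ and $\nu\ge0$. If $\mathcal E(u)<\infty$, then*

$$
\mathcal E(u)\ \ge\ \frac{s^2-\nu^2}{\kappa}\,\mathcal C(u)+\Lambda(s,\nu)\,[v]_s^2 .
$$

*For every $\nu$, the constant $\Lambda(s,\nu)$ is the best possible.*

At $\nu=s$ one has $\Lambda=2^{1-2s}\Gamma(1-s)/\Gamma(s)$, which recovers the known sharp energy inequality for the Caffarelli–Silvestre extension [CS]. At $\nu=0$ we get the sharp conjunction inequality with a remainder. For example, $s=\frac12$ gives

$$
\int_{\mathbb R^N_+}|\nabla u|^2\ \ge\ \frac1{4|\mathbb B^{N-1}|}\iint\frac{|v(x)-u(y)|^2}{|x-y|^{N+1}}\,dy\,dx+\pi^2\,\frac{\Gamma(3/4)^4}{\Gamma(1/4)^4}\,[v]_{1/2}^2 ,
$$

where $\mathbb B^{N-1}$ is the unit ball. Neither constant can be increased. In [VS] the first constant is smaller by a factor $N^2$, and there is no second term.

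I do not determine $A$ exactly outside the ranges (b) and (c).

## 2. A reformulation

Let $d\mu=t^{-1-q}\,dx\,dt$, and let $\|\cdot\|$ be the norm of $L^p(\mu)$. Write $a^{\langle r\rangle}=|a|^r\operatorname{sgn}a$. The operators

$$
T_\ell f(x,t)=e^{\ell}f(x,e^{-\ell/s}t),\qquad S_zf(x,t)=f(x+tz,t)\qquad(\ell\in\mathbb R,\ z\in\mathbb R^n)
$$

form two strongly continuous groups of isometries of $L^p(\mu)$.

Fix $u$ with $\mathcal E(u)<\infty$, and put

$$
h=(h',k)=\frac ts\,(\nabla_xu,\partial_tu),\qquad\text{so that}\qquad\|h\|^p=s^{-p}\mathcal E(u).
$$

The integral

$$
g=\int_0^\infty e^{-\ell}\,T_\ell k\,d\ell\tag{1}
$$

converges absolutely in $L^p(\mu)$, and $\|g\|\le\|k\|$. A change of variable gives $g(x,t)=\int_0^t\partial_tu(x,\tau)\,d\tau$. Hence the trace $v(x)=\lim_{t\to0}u(x,t)$ exists almost everywhere, and $g=u-v$. The bound $\|g\|\le\|k\|$ is Hardy's inequality.

Define

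$$
Y_z(x,t)=u(x,t)-v(x-tz),\qquad\Phi(z)=\|Y_z\|^p .
$$

Thus $Y_0=g$. Let $G$ be a standard Gaussian vector in $\mathbb R^n$. Let $\chi>0$ be independent of $G$, with density proportional to $r^qe^{-r^2/2}$. Then $G/\chi$ has the Student density $\kappa^{-1}(1+|z|^2)^{-(N+q)/2}$. In $\mathcal C$, write the interior point as $(x,t)$ and the boundary point as $x-tz$. This gives

$$
\mathcal C(u)=\kappa\,\mathbb E\,\Phi(G/\chi).\tag{2}
$$

So $A^p$ is the supremum of $\mathbb E\,\Phi(G/\chi)/\|h\|^p$.

Integration along horizontal and vertical segments gives

$$
S_{z+w}Y_{z+w}-S_zY_z=s\int_0^1S_{z+\theta w}(w\cdot h')\,d\theta,\tag{3}
$$

$$
T_aY_{\lambda z}=e^aY_z-\int_0^ae^{a-\ell}\,T_\ell k\,d\ell\qquad(\lambda\ge1,\ e^a=\lambda^s).\tag{4}
$$

By (3), $\|Y_z\|\le\|k\|+s\|z\cdot h'\|$. By (4), $\|Y_z\|\le\lambda^s\|Y_{z/\lambda}\|+(\lambda^s-1)\|k\|$. Therefore

$$
\|Y_z\|\le(2\lambda^s-1)\|k\|+s\lambda^{s-1}\|z\cdot h'\|\qquad(\lambda\ge1).\tag{5}
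$$

**Lemma 3.** *If $p>1$, then $\Phi\in C^1(\mathbb R^n)$, and*

$$
\nabla\Phi(z)=q\int Y_z^{\langle p-1\rangle}h'\,d\mu,\qquad
\Phi(z)=\int Y_z^{\langle p-1\rangle}(k+z\cdot h')\,d\mu .
$$

*Proof.* By (3), the map $z\mapsto S_zY_z$ is $C^1$ into $L^p(\mu)$, with gradient $sS_zh'$. This proves the first formula.

For almost every $x$, the function $t\mapsto t^{-q}|S_zY_z(x,t)|^p$ is locally absolutely continuous. Its derivative with respect to $\log t$ is

$$
q\,t^{-q}\,S_z\big(Y_z^{\langle p-1\rangle}(k+z\cdot h')-|Y_z|^p\big).
$$

The function and this derivative are both integrable for $dt/t$, so the derivative has integral zero. Integration in $x$ gives the second formula. ∎

## 3. Proof of Theorem 1(a)

**Lower bound.** Take $u=t^s\zeta(x)\eta(\varepsilon\log t)$, with nonzero $\zeta\in C_c^\infty(\mathbb R^n)$ and $\eta\in C_c^\infty(-\infty,0)$. Then $v=0$, so $\Phi\equiv\|u\|^p$. Also $\|h\|/\|u\|\to1$ as $\varepsilon\to0$. Hence $A\ge1$.

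**Upper bound.** We average (5) over $G$ before choosing $\lambda$. Removing the dimension by Gaussian averaging is an idea familiar from the Maurey–Pisier argument [P].

Normalise $\|h\|=1$ and put $\gamma_r=(\mathbb E|G_1|^r)^{1/r}$. Since $\mathbb E\|G\cdot h'\|^p=\gamma_p^p\|h'\|^p$, (5) and Minkowski's inequality give

$$
(\mathbb E\,\Phi(\rho G))^{1/p}\le b(\gamma_p\rho),\qquad b(R)=\inf_{\lambda\ge1}\big(2\lambda^s-1+s\lambda^{s-1}R\big).
$$

We claim that

$$
b(R)\le2.1\,R^s+\frac{s}{eR}\qquad(R>0).\tag{6}
$$

Put $R_*=2/(1-s)$, so that $R_*^{1-s}=R_*^{2/R_*}\le e^{2/e}<2.1$.

- If $R\ge R_*$, the choice $\lambda=R/R_*$ gives $b(R)\le R_*^{1-s}R^s-1$.
- If $1\le R\le R_*$, take $\lambda=1$. The function $1+sR-2.1R^s$ is convex. It is negative at $1$, and also at $R_*$ because $1+sR_*=R_*-1$.
- If $R\le1$, then $b(R)\le1+sR\le2R^s+(1-R^s)$, and $1-R^s\le s\log(1/R)\le s/(eR)$.

This proves (6).

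Next, $\gamma_r/\sqrt r$ is nonincreasing on $(0,\infty)$. Indeed,

$$
\log\gamma_r=\tfrac12\log2+\tfrac12\int_0^1(\log\Gamma)'\Big(\frac{1+r\theta}2\Big)d\theta ,
$$

and $(\log\Gamma)''(x+\frac12)=\sum_{j\ge0}(x+\frac12+j)^{-2}\le1/x$ for $x>0$. So $r\,\frac{d}{dr}\log\gamma_r\le\frac12$.

Now take $R=\gamma_p/\chi$. We have $\mathbb E\chi^{-q}=\gamma_q^{-q}$ and $\mathbb E\chi^p=\gamma_{p+q}^{p+q}/\gamma_q^q$. The monotonicity just proved and Bernoulli's inequality give

$$
(\mathbb E R^{sp})^{1/p}=(\gamma_p/\gamma_q)^s\le s^{-s/2}\le\sqrt{2-s},
$$

$$
(\mathbb E R^{-p})^{1/p}=\frac{\gamma_{p+q}}{\gamma_p}\Big(\frac{\gamma_{p+q}}{\gamma_q}\Big)^s\le\sqrt{(1+s)(1+1/s)^s}\le2 .
$$

By (2), (6) and Minkowski's inequality,

$$
A\le2.1\sqrt{2-s}+\frac{2s}e\le2.1\sqrt2\,\Big(1-\frac s4\Big)+\frac{2s}e\le2.1\sqrt2<3 .\qquad∎
$$

## 4. Proof of Theorem 2 and Theorem 1(b)

Here $p=2$. We use three classical facts about the Macdonald functions $K_a$. The first is $(t^aK_a)'=-t^aK_{a-1}$, together with $K_{-a}=K_a$. The second is [GR, 6.576.4]: for $\lambda>|\operatorname{Re}a|+|\operatorname{Re}b|$,

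$$
\int_0^\infty t^{\lambda-1}K_a(t)K_b(t)\,dt=\frac{2^{\lambda-3}}{\Gamma(\lambda)}\prod_{\pm,\pm}\Gamma\Big(\frac{\lambda\pm a\pm b}2\Big).\tag{7}
$$

The third concerns the Kontorovich–Lebedev transform $\tilde w(\tau)=\int_0^\infty w(t)K_{i\tau}(t)\,dt/t$. It is unitary from $L^2(dt/t)$ onto $L^2\big((0,\infty),2\pi^{-2}\tau\sinh(\pi\tau)\,d\tau\big)$. It turns the self-adjoint operator $L=-(t\partial_t)^2+t^2$ into multiplication by $\tau^2$. See [T, Chapter IV] and [Y, Chapter 2].

**Step 1: reduction to one variable.** Since $\chi^2/2$ has the Gamma law with parameter $s+\frac12$, we have $\mathbb E\,e^{i\xi\cdot G/\chi}=\phi(|\xi|)$, where

$$
\phi(t)=\frac1{\Gamma(s+\frac12)}\int_0^\infty r^{s-\frac12}e^{-r-t^2/(4r)}\,dr=c\,t^{s+\frac12}K_{s+\frac12}(t),\qquad c=\frac{2^{\frac12-s}}{\Gamma(s+\frac12)} .
$$

For almost every $t$, both $\nabla_xu(\cdot,t)$ and $u(\cdot,t)-v=\int_0^t\partial_tu$ lie in $L^2(\mathbb R^n)$. So $u(\cdot,t)$ and $v$ are tempered distributions, and their Fourier transforms are in $L^2_{\rm loc}$ away from $\xi=0$. For almost every $\xi$, the function $f_\xi(t)=\hat u(\xi,t/|\xi|)$ is locally absolutely continuous on $[0,\infty)$, with $f_\xi(0)=\hat v(\xi)$.

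Plancherel's theorem, applied to $\nabla u(\cdot,t)$ and $Y_z(\cdot,t)$, and (2) give

$$
\mathcal E(u)=\int|\xi|^{2s}\,\mathsf e(f_\xi)\,d\xi,\qquad\frac{\mathcal C(u)}\kappa=\int|\xi|^{2s}\,\mathsf c(f_\xi)\,d\xi,
$$

where

$$
\mathsf e(f)=\int_0^\infty(|f'|^2+|f|^2)\,t^{1-2s}dt,\qquad
\mathsf c(f)=\int_0^\infty\frac{|f-f(0)\phi|^2+|f(0)|^2(1-\phi^2)}{t^{1+2s}}\,dt .
$$

Real and imaginary parts decouple. It therefore suffices to prove, for real $\alpha$ and real $f$, that

$$
\inf\{\mathsf e(f)-(s^2-\nu^2)\,\mathsf c(f):\ \mathsf e(f)<\infty,\ f(0)=\alpha\}=\Lambda(s,\nu)\,\alpha^2 .\tag{8}
$$

This also gives optimality. Take $\hat u(\xi,t)=\hat v(\xi)f(t|\xi|)$, where $f$ is almost minimising for $\alpha=1$ and $\hat v\in C_c^\infty(\mathbb R^n\setminus\{0\})$ is real and even.

We may assume $\nu>0$, since the case $\nu=0$ follows by taking the infimum of (8) over $\nu>0$.

**Step 2: completing the square.** Put $\psi=-t^{-2s}\phi'=c\,t^{\frac12-s}K_{\frac12-s}$. Then $\psi'=-t^{-2s}\phi$. Moreover $t\psi$ tends to zero at $0$ and decays exponentially at infinity. If $\mathsf e(f)<\infty$, an integration by parts therefore gives

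$$
\int_0^\infty(\phi'f'+\phi f)\,t^{1-2s}dt=\int_0^\infty\psi f\,dt .
$$

In particular, by (7),

$$
J:=\mathsf e(\phi)=c^2\int_0^\infty tK_{\frac12-s}K_{\frac12+s}\,dt=\frac{c^2\pi^2s}{4\sin\pi s}.
$$

Writing $1-\phi(t)^2=-2\int_0^t\phi\phi'$ and using Fubini's theorem, we also get $\int_0^\infty(1-\phi^2)t^{-1-2s}dt=J/s$.

Write $f=\alpha\phi+t^sw$. By Hardy's inequality, $f$ is admissible in (8) exactly when $w$, $tw'$ and $tw$ lie in $L^2(dt/t)$. This is the form domain of $L$. For such $w$ we have $\int_0^\infty ww'\,dt=0$. Put $\eta=t^{3/2}K_{\frac12-s}$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(dt/t)$. Then

$$
\begin{aligned}
\mathsf e(f)-(s^2-\nu^2)\,\mathsf c(f)
={}&\alpha^2J\,\frac{\nu^2+s(1-s)}s+2c\alpha\langle\eta,w\rangle\\
&+\int_0^\infty\big((tw')^2+(t^2+\nu^2)w^2\big)\frac{dt}t .
\end{aligned}
$$

The minimum over $w$ equals

$$
\alpha^2c^2\Big(\frac{\pi^2}{\sin\pi s}\cdot\frac{\nu^2+s(1-s)}4-I(\nu)\Big),\qquad I(\nu)=\langle\eta,(L+\nu^2)^{-1}\eta\rangle .\tag{9}
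$$

By (7), $\tilde\eta(\tau)=\Pi(\tau)/\sqrt{2\pi}$, where $\Pi(\tau)=\big|\Gamma(\frac{2-s+i\tau}2)\Gamma(\frac{1+s+i\tau}2)\big|^2$. Hence

$$
I(\nu)=\frac1{\pi^3}\int_0^\infty\frac{\tau\sinh(\pi\tau)\,\Pi(\tau)^2}{\tau^2+\nu^2}\,d\tau .
$$

**Step 3: evaluation of $I(\nu)$.** Apply the reflection formula to the two Gamma factors in the denominator of $F$. This gives

$$
F(i\tau)=\frac{\Pi(\tau)^2}{4\pi^4}(\sin\pi s+i\sinh\pi\tau)^2,\qquad
\operatorname{Im}F(i\tau)=\frac{\sin\pi s}{2\pi^4}\,\Pi(\tau)^2\sinh\pi\tau .
$$

Stirling's series gives, uniformly as $|z|\to\infty$ in $\operatorname{Re}z\ge0$,

$$
\log\frac{\Gamma(z+\frac12+a)}{\Gamma(z+\frac12-a)}=2a\log z-\frac{a^3-a/4}{3z^2}+O(|z|^{-4}).
$$

Use this with $z=\zeta/2$, for $a=s/2$ and for $a=(1-s)/2$. The two values of $a^3-a/4$ add up to $-\frac38s(1-s)$. It follows that

$$
H(\zeta):=F(\zeta)-\frac{\zeta^2+s(1-s)}4=O(|\zeta|^{-2})\qquad(\operatorname{Re}\zeta\ge0,\ |\zeta|\to\infty).
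$$

The function $H$ is holomorphic for $\operatorname{Re}\zeta>-1$, and $H(\bar\zeta)=\overline{H(\zeta)}$. By Cauchy's formula on the right half-plane,

$$
\begin{aligned}
H(\nu)&=\frac1{2\pi}\int_{\mathbb R}H(i\tau)\Big(\frac1{\nu-i\tau}-\frac1{\nu+i\tau}\Big)d\tau\\
&=-\frac2\pi\int_0^\infty\frac{\tau\operatorname{Im}F(i\tau)}{\tau^2+\nu^2}\,d\tau=-\frac{\sin\pi s}{\pi^2}\,I(\nu).
\end{aligned}
$$

Thus (9) equals $\alpha^2c^2\pi^2F(\nu)/\sin\pi s=\Lambda(s,\nu)\alpha^2$. This proves (8), and hence Theorem 2.

The case $\nu=0$ gives $A\le1$. With part (a), this proves Theorem 1(b). ∎

## 5. Proof of Theorem 1(c)

Let $p>1$, and let $\delta=\|h\|^p-\|g\|^p\ge0$ be the deficit in Hardy's inequality. We prove the stronger statement

$$
s^{-p}\mathcal E(u)-\kappa^{-1}\mathcal C(u)\ \ge\ \delta/2\qquad(s\le s_0(p)).\tag{10}
$$

The idea is to bound the growth of $\rho\mapsto\mathbb E\,\Phi(\rho G)$ by a small multiple of $\delta$ itself.

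For real $a,b$, put $B(a,b)=|a|^p-|b|^p-p\,b^{\langle p-1\rangle}(a-b)\ge0$.

**Lemma 4.** *For $a,b\in\mathbb R$ and $\varepsilon\ge0$,*

$$
\frac m2\big(a^{\langle p/2\rangle}-b^{\langle p/2\rangle}\big)^2\le B(a,b)\le2M\big(a^{\langle p/2\rangle}-b^{\langle p/2\rangle}\big)^2,\tag{11}
$$

$$
|b+\varepsilon(b-a)|^p\le|b|^p+\varepsilon(|b|^p-|a|^p)+\frac{25}m\,\varepsilon(1+\varepsilon)^{6p}B(a,b).\tag{12}
$$

*Proof.* If $ab\ge0$, then (11) holds with the constants $m$ and $M$. This is Aldaz's refinement of Young's inequality [Al, Lemma 2.1], applied to $|a|$ and $|b|^{p-1}$.

If $ab<0$, put $\Sigma=|a|^p+|b|^p$. By Young's inequality, $B(a,b)=|a|^p+(p-1)|b|^p+p|a||b|^{p-1}$ lies between $m\Sigma$ and $2M\Sigma$. The square in (11) lies between $\Sigma$ and $2\Sigma$. This proves (11).

For (12), homogeneity and continuity let us assume $b=1$. Put $d=a-1$ and $\beta(d)=|1+d|^p-1-pd=B(a,1)$. Then

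$$
|1-\varepsilon d|^p=1+\varepsilon(1-|a|^p)+\varepsilon\beta(d)+\beta(-\varepsilon d),
$$

so it remains to bound $\beta(-\varepsilon d)$.

Suppose $p\ge2$. Bernoulli's inequality for $(1+2d+d^2)^{p/2}$ gives $\beta(d)\ge\frac p2d^2$. Clarkson's inequality $|1+d|^p+1\ge2|1+\frac d2|^p+2|\frac d2|^p$ gives $\beta(d)\ge2^{1-p}|d|^p$. By Taylor's formula,

$$
\beta(-\varepsilon d)\le\tfrac{p(p-1)}2\,\varepsilon^2d^2(1+\varepsilon|d|)^{p-2}.
$$

For $|d|\le4$ use the first lower bound. For $|d|>4$ use the second, together with $1+\varepsilon|d|\le(1+4\varepsilon)|d|/4$ and $p\,2^{2-p}\le2$. In both cases

$$
\beta(-\varepsilon d)\le2p\,\varepsilon^2(1+4\varepsilon)^p\beta(d).
$$

Since $1+2p\varepsilon(1+4\varepsilon)^p\le(1+\varepsilon)^{6p}$, (12) follows.

Suppose $p<2$. Taylor's formula gives $\beta(d)\ge\frac{p(p-1)}2d^2(1+|d|)^{p-2}$. Bernoulli's inequality gives $\beta(d)\le d^2$, and $\beta(d)\le6|d|^p$ when $|d|\ge1$. Hence

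$$
\tfrac m4\min\{d^2,|d|^p\}\le\beta(d)\le6\min\{d^2,|d|^p\}.
$$

So $\beta(-\varepsilon d)\le\frac{24}m\varepsilon(1+\varepsilon)\beta(d)$, and (12) follows again. ∎

Define

$$
D(z)=\|h\|^p-\|k\|^p+\int B(k,Y_z)\,d\mu\ \ge0 .
$$

By Lemma 3,

$$
D(z)=\|h\|^p-\Phi(z)+p\int Y_z^{\langle p-1\rangle}\,z\cdot h'\,d\mu .\tag{13}
$$

In particular, $D(0)=\delta$.

**Step 1: growth under dilations.** We claim that, for $\lambda>1$ and $\varepsilon=\lambda^s-1$,

$$
\Phi(\lambda z)\le\Phi(z)+\varepsilon\big(\Phi(z)-\|k\|^p\big)+\frac{300M}{m^2}\,\varepsilon\lambda^{7q}\big(8\delta+D(z)\big).\tag{14}
$$

Consider the metric $\mathsf d(f_1,f_2)=\|f_1^{\langle p/2\rangle}-f_2^{\langle p/2\rangle}\|_{L^2(\mu)}$ on $L^p(\mu)$. It is invariant under every $T_\ell$. By (11),

$$
\mathsf d(k,Y_z)^2\le\frac2mD(z),\qquad\mathsf d(k,g)^2\le\frac2m\delta .
$$

By (1), $\int_0^\infty e^{-\ell}\int B(T_\ell k,g)\,d\mu\,d\ell=\|k\|^p-\|g\|^p\le\delta$. So (11) also gives

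$$
\int_0^\infty e^{-\ell}\,\mathsf d(T_\ell k,g)^2\,d\ell\le\frac2m\delta .
$$

For $a,\ell\ge0$ we have $\mathsf d(T_ag,g)\le\mathsf d(g,T_\ell k)+\mathsf d(T_{a+\ell}k,g)$. Squaring and integrating against $e^{-\ell}d\ell$ yields $\mathsf d(T_ag,g)^2\le8e^a\delta/m$.

The triangle inequality gives

$$
\mathsf d(T_\ell k,Y_z)\le2\,\mathsf d(k,g)+\mathsf d(T_\ell g,g)+\mathsf d(k,Y_z).
$$

Combining these estimates with (11), we obtain

$$
\int B(T_\ell k,Y_z)\,d\mu\le\frac{12M}m\,e^{\ell}\big(8\delta+D(z)\big)\qquad(\ell\ge0).\tag{15}
$$

Now let $e^a=\lambda^s=1+\varepsilon$. Formula (4) can be written as

$$
T_aY_{\lambda z}=\int_0^a\big(Y_z+\varepsilon(Y_z-T_\ell k)\big)\,\frac{e^{a-\ell}}\varepsilon\,d\ell ,
$$

which is an average for a probability measure on $[0,a]$. Apply Jensen's inequality, then (12), then (15). Since $\|T_\ell k\|=\|k\|$ and $(1+\varepsilon)^{6p}e^\ell\le\lambda^{7q}$, this proves (14).

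**Step 2: small Gaussian scales.** Put

$$
\Delta(\rho)=\|h\|^p-\mathbb E\,\Phi(\rho G),\qquad\bar D(\rho)=\mathbb E\,D(\rho G),\qquad X(\rho)=p\,\mathbb E\int Y_{\rho G}^{\langle p-1\rangle}\,G\cdot h'\,d\mu .
$$

The functions $\Phi$ and $\nabla\Phi$ grow at most polynomially. So Lemma 3 and (13) give

$$
\Delta(0)=\delta,\qquad\Delta'=-sX,\qquad\bar D=\Delta+\rho X .
$$

For real $a,b$ we have

$$
\mathbb E\,|a+M^{-1/2}b\,G_1|^p\le(a^2+b^2)^{p/2}.
$$

This is Hölder's inequality if $p\le2$, and Nelson's hypercontractive inequality [N] for affine functions if $p>2$. By Young's inequality, with $Y=Y_{\rho G}$,

$$
p\,Y^{\langle p-1\rangle}\big(k\pm M^{-1/2}G\cdot h'\big)\le(p-1)|Y|^p+\big|k\pm M^{-1/2}G\cdot h'\big|^p .
$$

The last term has expectation at most $|h|^p$. Taking expectations and integrating, we get $|X|\le\sqrt M\,\bar D$.

Let $\rho_0=1/(2\sqrt M)$. On $[0,\rho_0]$ we have $\rho|X|\le\bar D/2$. Hence $0\le\bar D\le2\Delta$ and $|\Delta'|\le(s/\rho_0)\Delta$ there. By Gronwall's lemma,

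$$
e^{-s}\delta\le\Delta(\rho)\le e^s\delta,\qquad\bar D(\rho)\le6\delta\qquad(0\le\rho\le\rho_0).\tag{16}
$$

**Step 3: conclusion.** Take $z=\rho_0G$ in (14) and average. By (16),

$$
\mathbb E\,\Phi(\rho_0G)-\|k\|^p\le\|h\|^p-\|g\|^p=\delta .
$$

Also $\varepsilon\le s\lambda^q\log\lambda$. Together with (16), this gives for every $\rho\ge0$

$$
\Delta(\rho)\ge\delta\Big(e^{-s}-\frac{4201M}{m^2}\,s\,\lambda^{8q}\log\lambda\Big),\qquad\lambda=\max\{1,\rho/\rho_0\}.
$$

Put $\rho=1/\chi$. The density of $\chi$ relative to that of $|G_1|$ is increasing, so $\mathbb P(\chi<r)\le\mathbb P(|G_1|<r)\le r$. Since $1/\rho_0\le2p$, the variable $\lambda$ is stochastically dominated by $2p/U$, with $U$ uniform on $(0,1)$.

If $s\le s_0(p)$, then $8q\le\frac12$ and $(2p)^{8q}\le e$. Therefore

$$
\mathbb E\big[\lambda^{8q}\log\lambda\big]\le e\int_0^1r^{-1/2}\log\frac{2p}r\,dr=e\,(2\log(2p)+4)\le22\log(2p).
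$$

It follows that $\mathbb E\,\Delta(1/\chi)\ge(e^{-s}-0.1)\,\delta\ge\delta/2$. By (2), this is (10). So $A\le1$, and part (a) gives $A=1$. ∎

## 6. Proof of Theorem 1(d)

**The case $p=1$.** Take $u=e^{-|x|^2-t/\varepsilon}$ with $0<\varepsilon<1$. Since $|\nabla u|\le|\partial_tu|+2\varepsilon|x|^2u$, we have

$$
\|h\|\le\|k\|+O(\varepsilon^{2-s}).
$$

Here $k\le0$. Translation invariance in $x$ and (1) give $-\int Y_z\,d\mu=-\int g\,d\mu=\|k\|$. Using $|Y_z|=-Y_z+2(Y_z)_+$, we obtain

$$
\mathcal C(u)=\kappa\|k\|+2\iint\frac{(u(y)-v(x))_+}{|x-y|^{N+s}}\,dy\,dx .
$$

If $y=(y',t)$ with $|y'|<1$ and $t<\varepsilon$, and if $2<|x|<3$, then $u(y)-v(x)\ge e^{-2}-e^{-4}$. So the last integral is at least $c_1\varepsilon$, with $c_1>0$ independent of $\varepsilon$. Since $2-s>1$, we have $\mathcal C(u)>\kappa\|h\|$ for small $\varepsilon$. Thus $A>1$.

**Large $p$.** We show that, if $q>1$ and $p-q\ge1$, then

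$$
A\ge2^{1-s}\,\frac{q-1}{q+1}\,(16\pi q^3)^{-1/q}.\tag{17}
$$

First let $N=2$. Put $\theta=1/q$, $r=\theta^{1/s}$ and $e_1=(1,0)$. Define

$$
u(y)=w(|y-e_1|)-w(|y+e_1|),\qquad w(\varrho)=\min\{1-\theta,(1-\varrho^s)_+\}.
$$

Polar coordinates around $\pm e_1$ give $\|h\|^p\le2\int_0^\pi(\sin\alpha)^{p-q-1}d\alpha\le2\pi$. Also $\kappa\le\pi$.

We have $u=\pm(1-\theta)$ on the half-discs of radius $r$ around $\pm e_1$. Pairs $(x,y)$ in opposite half-discs give

$$
\mathcal C(u)\ge\frac{2\pi r^3(2-2\theta)^p}{(2+2r)^{2+q}}\ge\frac{\pi r^3}8\Big(2^{1-s}\,\frac{1-\theta}{1+\theta}\Big)^p,
$$

where we used $(1+r)^s\le1+\theta$. Since $r^{3/p}=q^{-3/q}$ and $p\ge q$, this proves (17) for $N=2$.

For $N>2$, take $U=u(x_1,t)\,\zeta(\varepsilon x'')$, where $\zeta\in C_c^\infty(\mathbb R^{N-2})$ and $\int|\zeta|^p=1$. As $\varepsilon\to0$, we have $\varepsilon^{N-2}\mathcal E(U)\to\mathcal E(u)$. After rescaling $x''$, Fatou's lemma gives

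$$
\liminf_{\varepsilon\to0}\ \varepsilon^{N-2}\,\mathbb E\,\Phi_U(G/\chi)\ge\mathbb E\,\Phi_u(G_1/\chi).
$$

The law of $\chi$ does not depend on $N$. So, by (2), inequality (17) holds in every dimension.

Letting $p\to\infty$ in (17) gives $\liminf A\ge2^{1-s}$. If $s\le\frac12$ and $q\ge100$, then $p-q\ge1$, and (17) gives $A\ge0.8\sqrt2>1$. ∎

## References

[Al] J. M. Aldaz, *A stability version of Hölder's inequality*, J. Math. Anal. Appl. 343 (2008), 842–852; arXiv:0710.2307.

[CS] L. Caffarelli and L. Silvestre, *An extension problem related to the fractional Laplacian*, Comm. Partial Differential Equations 32 (2007), 1245–1260.

[GR] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, 7th ed., Academic Press, 2007.

[MR] P. Mironescu and E. Russ, *Traces of weighted Sobolev spaces. Old and new*, Nonlinear Anal. 119 (2015), 354–381.

[N] E. Nelson, *The free Markoff field*, J. Funct. Anal. 12 (1973), 211–227.

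[P] G. Pisier, *Probabilistic methods in the geometry of Banach spaces*, in Lecture Notes in Math. 1206, Springer, 1986, 167–241.

[T] E. C. Titchmarsh, *Eigenfunction Expansions Associated with Second-Order Differential Equations, Part I*, 2nd ed., Oxford, 1962.

[U] S. V. Uspenskiĭ, *Imbedding theorems for classes with weights*, Trudy Mat. Inst. Steklov. 60 (1961), 282–303.

[VS] J. Van Schaftingen, *Trace conjunction inequalities*, arXiv:2502.18140 (2025).

[Y] S. B. Yakubovich, *Index Transforms*, World Scientific, 1996.
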